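\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{Maximally Arc-Connected Realizations and\\ Edmonds's Theorem for Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree sequences of simple $k$-edge-connected graphs, $k$-connected graphs, and $k$-connected digraphs were characterized by Edmonds, by Wang and Kleitman, and by B\'erczi and Frank, respectively. B\'erczi and Frank left the fourth case, simple $k$-arc-connected digraphs, open for all $k\geq 2$. We determine its complexity. Deciding whether prescribed in-degrees and out-degrees have a simple $k$-arc-connected realization is NP-complete, even when $k$ is the smallest prescribed degree. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, this case has no characterization like the other three. On the other hand, the problem can be solved in polynomial time for every fixed $k$. The algorithm rests on a directed form of Edmonds's theorem: when all degrees are at least $k$, there is a $k$-arc-connected realization if and only if some realization has $k$ arc-disjoint paths from a given vertex of maximum in-degree to a given vertex of maximum out-degree.
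\end{abstract}

\section{Introduction}
All graphs and digraphs in this paper are simple and have at least two vertices; see \cite{BG} for standard terminology. A digraph has no loops or parallel arcs, but it may contain both $uv$ and $vu$. We identify a digraph $D$ on a vertex set $V$ with its set of arcs. For $X\subseteq V$, we write $\overline{X}=V-X$ and let $d^{+}_{D}(X)$ be the number of arcs from $X$ to $\overline{X}$. The digraph is $k$-arc-connected if $d^{+}_{D}(X)\geq k$ for every non-empty proper subset $X$ of $V$. We let $\lambda_{D}(s,t)$ be the largest number of arc-disjoint paths from $s$ to $t$, with $\lambda_{D}(s,s)=\infty$.

A bi-sequence $\pi=((p_{v},q_{v}))_{v\in V}$ assigns two non-negative integers to each of $n=|V|$ vertices. A realization of $\pi$ is a digraph in which each $v$ has out-degree $p_{v}$ and in-degree $q_{v}$. We write $\mathcal{R}(\pi)$ for the set of realizations and call $\pi$ digraphic if this set is non-empty. Digraphic bi-sequences were characterized by Fulkerson \cite{Fulkerson}. We let $\delta(\pi)$ be the smallest of the $2n$ numbers in $\pi$. A realization is maximally arc-connected if it is $\delta(\pi)$-arc-connected.

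For undirected graphs, Edmonds showed in 1964 that a vertex of small degree is the only obstacle to a highly edge-connected realization.

\begin{theorem}[\cite{Edmonds}]\label{thm:edmonds}
For $k\geq 2$, a graphic sequence has a $k$-edge-connected realization if and only if each of its terms is at least $k$.
\end{theorem}

Shook \cite{Shook}, whose paper is our starting point, strengthened Theorem~\ref{thm:edmonds} by showing that such a realization can be reached from any other while most edges stay in place. Wang and Kleitman \cite{WK} solved the corresponding problem for vertex-connectivity. For digraphs, Hong, Liu, and Lai settled strong connectivity. We state their result in the form used in \cite{BF}. Call $(X,Z)$ admissible if $X$ and $Z$ are disjoint proper subsets of $V$, not both empty, and let
\[\sigma(X,Z)=\sum_{v\in V}p_{v}-\sum_{v\in X}p_{v}-\sum_{v\in Z}q_{v}+|X||Z|.\]

\begin{theorem}[\cite{HLL}]\label{thm:hll}
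A digraphic bi-sequence has a strongly connected realization if and only if $\sigma(X,Z)\geq 1$ for every admissible $(X,Z)$.
\end{theorem}

B\'erczi and Frank \cite{BF} extended Theorem~\ref{thm:hll} to $k$-vertex-connected digraphs, using inequalities of the same kind. They also showed when the arc-connectivity of a digraph can be raised by one by adding a simple digraph with prescribed degrees. They left open, for every $k\geq 2$, the directed version of Edmonds's question: which bi-sequences have a $k$-arc-connected realization? We know of no later solution. Our first result shows that this question differs in kind from the three that have been answered.

\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether a bi-sequence has a maximally arc-connected realization.
\end{theorem}

Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, the question cannot be answered for general $k$ by any list of conditions, even an exponentially long one, in which a violated condition can be exhibited and checked in polynomial time. Our second result shows that the hardness requires $k$ to grow.

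\begin{theorem}\label{thm:fixed}
There is an algorithm that, given $\pi$ and $k\geq 1$, finds a $k$-arc-connected realization of $\pi$, or decides that there is none, in time $n^{O(k^{4})}$.
\end{theorem}

The first step towards Theorem~\ref{thm:fixed} identifies the part of Edmonds's theorem that survives in digraphs. All cuts can be repaired except those that separate one pair of vertices in one direction, and this pair can be read from $\pi$.

\begin{theorem}\label{thm:pair}
Let $\pi$ be a bi-sequence with $\delta(\pi)\geq k\geq 1$. Let $s$ be a vertex of maximum in-degree and $t$ a vertex of maximum out-degree. Then $\pi$ has a $k$-arc-connected realization if and only if $\lambda_{D}(s,t)\geq k$ for some $D\in\mathcal{R}(\pi)$. Moreover, any such $D$ can be made $k$-arc-connected in polynomial time by at most $6kn$ exchanges of two arcs.
\end{theorem}

When $s=t$ the condition is vacuous, and we obtain the exact analogue of Theorem~\ref{thm:edmonds}.

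\begin{corollary}\label{cor:dominant}
If $\pi$ is digraphic and some vertex has both the maximum in-degree and the maximum out-degree, then $\pi$ has a maximally arc-connected realization. In particular, this holds when $p_{v}=q_{v}$ for all $v$.
\end{corollary}

Theorem~\ref{thm:fixed} is algorithmic, and we do not give a closed-form criterion for fixed $k\geq 2$. We also do not know whether its running time can be improved to $f(k)n^{O(1)}$.

\subsection{The inequalities of Hong, Liu, and Lai}
The condition $\sigma(X,Z)\geq k$ is necessary for a $k$-arc-connected realization. One might hope that it is sufficient for small $k$, or that it becomes sufficient when $k$ is replaced by a larger function of $k$. Both hopes fail at $k=2$.

\begin{theorem}\label{thm:example}
For every $K\geq 2$, there is a digraphic $\pi$ with no $2$-arc-connected realization such that $\delta(\pi)\geq K$ and $\sigma(X,Z)\geq K$ for every admissible $(X,Z)$.
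\end{theorem}
\begin{proof}
Partition $V$ into sets $P$ and $Q$ of size $K+1$ and sets $U$ and $W$ of size $2K-1$, and choose $\ell\in P$ and $r\in Q$. Let $D$ consist of all arcs with head in $P$, all arcs with tail in $Q$, and a $K$-regular bipartite graph directed from $U\cup\{\ell\}$ to $W\cup\{r\}$. Let $\pi$ be the bi-sequence of $D$. Clearly $\delta(\pi)\geq K$. Every realization contains all arcs with head in $P$ or tail in $Q$, so its other arcs run from $U\cup\{\ell\}$ to $W\cup\{r\}$. Thus, $\ell r$ is the only arc that can leave $P\cup W$.

The number $\sigma(X,Z)$ counts the arcs of $D$ from $\overline{X}$ to $\overline{Z}$ together with the missing arcs from $X$ to $Z$. Suppose it is less than $K$. Let $Y=Z$ if $Z\neq\emptyset$, and let $Y=\overline{X}$ otherwise. Then $Z\subseteq Y\subseteq\overline{X}$, so $d^{+}_{D}(Y)<K$. Lemma~\ref{lem:frame} below gives $\ell\in Y$ and $r\notin Y$. Hence, $x=|X\cap(U\cup\{\ell\})|$ and $z=|Z\cap(W\cup\{r\})|$ are at most $2K-1$. The pairs from $U\cup\{\ell\}$ to $W\cup\{r\}$ alone contribute
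\[2K^{2}-Kx-Kz+xz=K^{2}+(K-x)(K-z)\geq K\]
to $\sigma(X,Z)$, a contradiction.
\end{proof}

\section{Proofs}
We use Menger's theorem and the submodular inequality
\begin{equation}\label{eq:sub}
d^{+}_{D}(X\cap Y)+d^{+}_{D}(X\cup Y)\leq d^{+}_{D}(X)+d^{+}_{D}(Y).
\end{equation}
Suppose $x,v,y,w$ are distinct, $xv,yw\in D$, and $xw,yv\notin D$. An exchange replaces $xv$ and $yw$ by $xw$ and $yv$. The resulting digraph $D'$ has the same degrees as $D$. If $\chi$ is the indicator function of $Y\subseteq V$, then
\begin{equation}\label{eq:change}
d^{+}_{D'}(Y)-d^{+}_{D}(Y)=(\chi(x)-\chi(y))(\chi(v)-\chi(w)).
\end{equation}

We begin with two lemmas. The first controls the cuts in our constructions, and the second supplies the exchanges for Theorem~\ref{thm:pair}.

\begin{lemma}\label{lem:frame}
Let $P$ and $Q$ be sets of $k+1$ vertices, and let $D$ contain all arcs with head in $P$ or tail in $Q$. If $\emptyset\neq Y\neq V$ and $d^{+}_{D}(Y)<k$, then $P\subseteq Y$ and $Q\subseteq\overline{Y}$.
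\end{lemma}
\begin{proof}
Let $j=|Y\cap P|$. If $j=0$, then every vertex of $Y$ sends $k+1$ arcs to $\overline{Y}$. If $1\leq j\leq k$, then $j(k+1-j)\geq k$ arcs inside $P$ leave $Y$. Thus, $P\subseteq Y$. The argument for $Q$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $D$ have minimum out-degree at least $k$, let $s$ be a vertex of maximum in-degree, and let $s\in T\subsetneq V$. Suppose the minimum $\mu$ of $d^{+}_{D}$ over the non-empty subsets of $\overline{T}$ is less than $k$, and let $Z$ be an inclusion-minimal subset attaining it. There is an exchange giving a digraph $D'$ with $d^{+}_{D'}(Z)=\mu+1$ such that the following hold whenever $d^{+}_{D'}(Y)<d^{+}_{D}(Y)$.
\begin{enumerate}[label=(\alph*)]
\item\label{ex:a} If $Y\subseteq\overline{T}$, then $d^{+}_{D'}(Y)\geq\mu+1$.
\item\label{ex:b} If $s\in Y$, then $Y\cup Z\neq V$ and $d^{+}_{D'}(Y)\geq d^{+}_{D}(Y\cup Z)$.
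\end{enumerate}
\end{lemma}
\begin{proof}
Call a non-empty $X\subseteq\overline{T}$ a $\mu$-set if $d^{+}_{D}(X)=\mu$. By (\ref{eq:sub}), the union and the intersection of two intersecting $\mu$-sets are $\mu$-sets. Hence, the union $Z^{*}$ of all $\mu$-sets containing $Z$ is a $\mu$-set.

If $|Z|\leq k$, then $d^{+}_{D}(Z)\geq|Z|(k-|Z|+1)\geq k$. Thus, $|Z|>k>\mu$, and $Z$ spans at least $k|Z|-\mu>(k-1)|Z|$ arcs. We choose $v\in Z$ with at least $k$ in-neighbors in $Z$. The vertex $s$ has at most $\mu<k$ in-neighbors in $Z^{*}$, so there is an $x\in Z$ with $xv\in D$ and $xs\notin D$. Since the in-degree of $s$ is at least that of $v$, the vertex $s$ has more in-neighbors outside $Z^{*}$ than $v$ does. Therefore, there is a $y\notin Z^{*}$ with $ys\in D$ and $yv\notin D$. We form $D'$ by replacing $xv$ and $ys$ with $xs$ and $yv$. By (\ref{eq:change}), $d^{+}_{D'}(Z)=\mu+1$.

Suppose $d^{+}_{D'}(Y)<d^{+}_{D}(Y)$. By (\ref{eq:change}), the difference is one and $Y\cap\{x,v,y,s\}$ is $\{y,v\}$ or $\{x,s\}$. In both cases $Y\cap Z$ is a non-empty proper subset of $Z$, so $d^{+}_{D}(Y\cap Z)\geq\mu+1$. Now (\ref{eq:sub}) gives
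\[d^{+}_{D}(Y\cup Z)\leq d^{+}_{D}(Y)-1=d^{+}_{D'}(Y).\]
If $Y\subseteq\overline{T}$, then $y\in Y-Z^{*}$, so $Y\cup Z$ is not a $\mu$-set. This proves \ref{ex:a}. If $s\in Y$, then $y\notin Y\cup Z$. This proves \ref{ex:b}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}
As in \cite{Edmonds,Shook}, we use exchanges to remove the smallest cuts one at a time. In a digraph the cuts fall into four classes, and we repair them in an order that protects the classes already repaired.

\begin{proof}
Necessity follows from Menger's theorem. Let $D\in\mathcal{R}(\pi)$ satisfy $\lambda_{D}(s,t)\geq k$.

We first describe a round. Fix $T$ with $s\in T$, and apply Lemma~\ref{lem:exchange} as long as some non-empty subset of $\overline{T}$ has fewer than $k$ leaving arcs. By \ref{ex:a}, an exchange does not lower $\mu$ and creates no new $\mu$-set, while $Z$ ceases to be a $\mu$-set. Suppose $Z'$ is chosen after $Z$ with the same value of $\mu$. Then $Z'$ was a $\mu$-set when $Z$ was chosen, so it either misses $Z$ or properly contains it. The sets chosen for one value of $\mu$ therefore form a laminar family, and there are fewer than $2n$ of them. Thus, a round ends after at most $2kn$ exchanges. The sets $Z$ and $Z^{*}$ can be found by minimum cut computations.

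Assume $s\neq t$. We divide the non-empty proper subsets of $V$ into classes $\mathcal{C}_{\emptyset}$, $\mathcal{C}_{s}$, $\mathcal{C}_{t}$, and $\mathcal{C}_{st}$ according to their intersection with $\{s,t\}$. A class is good if at least $k$ arcs leave each of its members. Initially $\mathcal{C}_{s}$ is good.

We run a round with $T=\{s,t\}$, which makes $\mathcal{C}_{\emptyset}$ good. In this round the sets $Y$ and $Y\cup Z$ in \ref{ex:b} lie in the same class. Hence, each of $\mathcal{C}_{s}$ and $\mathcal{C}_{st}$ stays good if it was good before.

Next we reverse all arcs, run the same round with the roles of $s$ and $t$ interchanged, and reverse the arcs again. The arcs leaving $Y$ in the reversed digraph correspond to the arcs leaving $\overline{Y}$ in the original one. Thus, this round makes $\mathcal{C}_{st}$ good and keeps $\mathcal{C}_{s}$ and $\mathcal{C}_{\emptyset}$ good.

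Now at least $k$ arcs leave every proper subset containing $s$. A last round with $T=\{s\}$ preserves this by \ref{ex:b}, and so it ends with a $k$-arc-connected digraph. If $s=t$, then the only classes are $\mathcal{C}_{\emptyset}$ and $\mathcal{C}_{st}$, and the first two rounds suffice.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
In our construction the degrees alone leave two independent choices, one for the arcs entering a set $M$ and one for the arcs leaving it. Maximal arc-connectivity forces the two choices to agree. A weighted count then recovers a solution of a numerical matching problem. Weighted counts that force a staircase structure are familiar from hardness proofs in discrete tomography; see \cite{BDG,DGM}.

\begin{proof}
The problem is in NP since arc-connectivity can be computed in polynomial time. We reduce from Numerical Matching with Target Sums. An instance consists of positive integers $a_{j},b_{j},c_{j}$ for $1\leq j\leq m$, and the question is whether the $a_{j}$ and the $b_{j}$ can be reordered so that $a_{j}+b_{j}=c_{j}$ for all $j$. This problem is NP-complete even when the numbers are written in unary \cite[Problem SP17]{GJ}.

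Let $N=\max_{j}c_{j}$. We may assume that $a_{j},b_{j}<N$ and $c_{j}\geq 2$ for all $j$, and that
\begin{equation}\label{eq:total}
\sum_{j}a_{j}+\sum_{j}b_{j}=\sum_{j}c_{j},
\end{equation}
since otherwise the answer is no. For $1\leq i\leq N$, let $\alpha_{i}$, $\beta_{i}$, and $\gamma_{i}$ be the number of times $i$ occurs in the three lists, respectively. Let $M$ contain $m$ elements for each ordered pair $(a,b)$ of positive integers with $a+b\leq N$. For $v\in M$, we write $(a(v),b(v))$ for its pair and let $c(v)=a(v)+b(v)$. The answer is yes if and only if there is an $S\subseteq M$ such that, for every $i$,
\begin{equation}\label{eq:solution}
|S\cap a^{-1}(i)|=\alpha_{i},\qquad|S\cap b^{-1}(i)|=\beta_{i},\qquad|S\cap c^{-1}(i)|=\gamma_{i}.
\end{equation}
We define the non-negative integers
\begin{align*}
A_{i}&=|\{v\in M:a(v)>i\}|+\alpha_{i}, & B_{i}&=|\{v\in M:b(v)>i\}|+\beta_{i},\\
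C_{i}&=|\{v\in M:c(v)\geq i\}|-\gamma_{i}, & k&=N^{2}+\sum_{i=1}^{N}C_{i}.
\end{align*}

The vertex set is the disjoint union of $M$, two sets $P$ and $Q$ of size $k+1$, and the sets $U=\{u_{1},\ldots,u_{N}\}$ and $W=\{w_{1},\ldots,w_{N}\}$. We choose $L=\{\ell_{1},\ldots,\ell_{N}\}\subsetneq P$ and $R=\{r_{1},\ldots,r_{N}\}\subsetneq Q$. Let $F_{1}$ consist of all arcs with head in $P$ or tail in $Q$, and let $F_{2}$ consist of all arcs from $L\cup U$ to $R\cup W$. We obtain $\pi$ from the bi-sequence of $F_{1}\cup F_{2}$ by adding
\begin{itemize}
\item $A_{i}$ to the out-degree of $u_{i}$ and $B_{i}$ to the in-degree of $w_{i}$,
\item $C_{i}$ to the out-degree of $\ell_{i}$ and to the in-degree of $r_{i}$, and
\item $a(v)+c(v)-1$ to the in-degree and $b(v)+c(v)-1$ to the out-degree of each $v\in M$.
\end{itemize}
This takes time polynomial in $m$ and $N$. All degrees in $F_{1}$ are at least $k$, and a vertex of $P-L$ has out-degree $k$ in $\pi$. Thus, $\delta(\pi)=k$.

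Suppose $S$ satisfies (\ref{eq:solution}). For each $v\in M$, we add to $F_{1}\cup F_{2}$
\begin{itemize}
\item the arc $u_{i}v$ when $i<a(v)$, or when $i=a(v)$ and $v\in S$,
\item the arc $vw_{i}$ when $i<b(v)$, or when $i=b(v)$ and $v\in S$, and
\item the arcs $\ell_{i}v$ and $vr_{i}$ when $i<c(v)$, or when $i=c(v)$ and $v\notin S$.
\end{itemize}
The result realizes $\pi$. The $N^{2}$ arcs from $L$ to $R$ and the $\sum_{i}C_{i}$ paths $\ell_{i}vr_{i}$ are $k$ arc-disjoint paths from $P$ to $Q$. By Lemma~\ref{lem:frame}, the realization is $k$-arc-connected.

Conversely, let $D\in\mathcal{R}(\pi)$ be $k$-arc-connected.

\begin{claim}\label{cl:forced}
$D$ contains $F_{1}\cup F_{2}$, and each of its other arcs runs from $L\cup U$ to $M$ or from $M$ to $R\cup W$.
\end{claim}
\begin{proof}
The vertices of $P$ have in-degree $n-1$ and those of $Q$ have out-degree $n-1$, so $F_{1}\subseteq D$. Every arc of $D-F_{1}$ has its tail in $L\cup U\cup M$ and its head in $R\cup W\cup M$. Since $\sum_{i}A_{i}=\sum_{v\in M}(a(v)-1)+m$ and $\sum_{i}C_{i}=\sum_{v\in M}c(v)-m$, the number of these arcs with tail in $L\cup U$ is
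\[4N^{2}+\sum_{v\in M}(a(v)+c(v)-1).\]
At most $4N^{2}$ of them end in $R\cup W$, and the second term is the number of all arcs of $D-F_{1}$ that end in $M$. Hence, $F_{2}\subseteq D$ and no arc has both ends in $M$.
\end{proof}

For $v\in M$, let $x(v)$ and $z(v)$ count the arcs into $v$ from $U$ and from $L$, respectively. Let $y(v)$ and $z'(v)$ count the arcs from $v$ to $W$ and to $R$, respectively. By Claim~\ref{cl:forced},
\begin{equation}\label{eq:degrees}
x(v)+z(v)=a(v)+c(v)-1\quad\text{and}\quad y(v)+z'(v)=b(v)+c(v)-1.
\end{equation}

\begin{claim}\label{cl:agree}
$z(v)=z'(v)$ for every $v\in M$.
\end{claim}
\begin{proof}
Let $Y=P\cup W\cup\{v\in M:z'(v)<z(v)\}$. By Claim~\ref{cl:forced},
\[k\leq d^{+}_{D}(Y)=N^{2}+\sum_{v\in M}\min\{z(v),z'(v)\}.\]
Since $\sum_{v}z(v)=\sum_{v}z'(v)=\sum_{i}C_{i}=k-N^{2}$, the claim follows.
\end{proof}

Let $\xi(v)=c(v)-z(v)$. By (\ref{eq:degrees}) and Claim~\ref{cl:agree},
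\begin{equation}\label{eq:xi}
x(v)=a(v)-1+\xi(v),\qquad y(v)=b(v)-1+\xi(v),\qquad z(v)=c(v)-\xi(v).
\end{equation}
In the sums below $v$ ranges over $M$. The vertex $u_{i}$ has $A_{i}$ out-neighbors in $M$, so
\begin{equation}\label{eq:row}
\sum_{v:\,u_{i}v\in D}a(v)=iA_{i}+\sum_{v:\,u_{i}v\in D}(a(v)-i)\leq i\alpha_{i}+\sum_{v:\,a(v)>i}a(v).
\end{equation}
Equality holds only if $u_{i}v\in D$ whenever $a(v)>i$ and $u_{i}v\notin D$ whenever $a(v)<i$. In the same way, and with the corresponding conditions for equality,
\begin{equation}\label{eq:row2}
\sum_{v:\,vw_{i}\in D}b(v)\leq i\beta_{i}+\sum_{v:\,b(v)>i}b(v)
\quad\text{and}\quad
\sum_{v:\,\ell_{i}v\in D}c(v)\leq-i\gamma_{i}+\sum_{v:\,c(v)\geq i}c(v).
\end{equation}
Summing each of these three inequalities over $i$ and using (\ref{eq:xi}), we obtain
\[\sum_{v}a(v)\xi(v)\leq\sum_{j}a_{j},\qquad\sum_{v}b(v)\xi(v)\leq\sum_{j}b_{j},\qquad-\sum_{v}c(v)\xi(v)\leq-\sum_{j}c_{j}.\]
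The left sides add to zero because $c(v)=a(v)+b(v)$, and the right sides add to zero by (\ref{eq:total}). Therefore, equality holds in (\ref{eq:row}) and (\ref{eq:row2}) for every $i$. By (\ref{eq:xi}), it follows that $\xi(v)\in\{0,1\}$ and
\[\xi(v)=1\iff u_{a(v)}v\in D\iff vw_{b(v)}\in D\iff\ell_{c(v)}v\notin D.\]
The degrees of $u_{i}$, $w_{i}$, and $\ell_{i}$ now show that $S=\{v\in M:\xi(v)=1\}$ satisfies (\ref{eq:solution}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}
Theorem~\ref{thm:pair} leaves us to find $k$ paths, but we have no bound on their lengths in terms of $k$. We show that a shortest system of paths can be cut into pieces of bounded size that can be realized independently, and we then search for a compatible sequence of pieces. The cuts are of the kind that describe invariant positions in $0$-$1$ matrices with given line sums, which go back to Ryser \cite{Ryser}.

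\begin{proof}
We may assume that $\pi$ is digraphic and $\delta(\pi)\geq k$. We choose $s$ and $t$ as in Theorem~\ref{thm:pair}, which settles the case $s=t$, and we assume $s\neq t$. By a pair we mean an ordered pair $uv$ of distinct vertices. A set $H$ of pairs is a $k$-flow if
\begin{equation}\label{eq:flow}
|\{w:vw\in H\}|-|\{u:uv\in H\}|=
\begin{cases}
k&\text{if }v=s,\\
-k&\text{if }v=t,\\
0&\text{otherwise}
\end{cases}
\end{equation}
for every $v\in V$. A set $J$ of pairs is extendable if some realization of $\pi$ contains it. One maximum flow computation tests whether $J$ is extendable and finds such a realization. By Theorem~\ref{thm:pair}, it suffices to find an extendable $k$-flow or show that none exists.

We give each vertex $v$ two nodes $v^{+}$ and $v^{-}$, and let $\mathcal{N}$ be the set of all $2n$ nodes. For $X\subseteq\mathcal{N}$, a pair $uv$ is forward if $u^{+}\in X$ and $v^{-}\notin X$, and backward if $u^{+}\notin X$ and $v^{-}\in X$. For $J\subseteq D\in\mathcal{R}(\pi)$, we define a digraph $\Gamma(D,J)$ on $\mathcal{N}$ as follows. Each pair $uv\notin J$ gives the arc $u^{+}v^{-}$ if $uv\in D$, and the arc $v^{-}u^{+}$ if $uv\notin D$. A directed cycle of $\Gamma(D,J)$ alternates between pairs in $D$ and pairs not in $D$. Deleting the former and adding the latter gives another realization containing $J$.

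We say $X$ is $J$-closed if no arc of $\Gamma(D,J)$ leaves $X$. Equivalently, every forward arc of $D$ is in $J$ and every backward pair is in $D$. This property does not depend on which realization $D\supseteq J$ we use. Indeed, the number of forward arcs of $D$ plus the number of backward pairs missing from $D$ is
\[\sum_{u^{+}\in X}p_{u}-\sum_{v^{-}\in X}q_{v}+|\{uv:uv\text{ is a backward pair}\}|,\]
and $X$ is $J$-closed exactly when this equals the number of forward pairs in $J$. For $G\subseteq\mathcal{N}$, we let $\mathrm{cl}(J,G)$ be the smallest $J$-closed set containing $G$. It is the set of nodes reachable from $G$ in $\Gamma(D,J)$, so it can be computed in polynomial time. Hence, we can list the family
\[\mathcal{X}=\{\mathcal{N}\}\cup\{\mathrm{cl}(J,G):J\text{ is extendable},\ |J|\leq k(k+1),\ |G|\leq 76k^{3}\}\]
in time $n^{O(k^{3})}$. Note that $\emptyset\in\mathcal{X}$.

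The nodes of a pair $uv$ are $u^{-},u^{+},v^{-},v^{+}$. A set $X$ splits a pair if it contains some but not all of its nodes. For $X\subseteq X'$, a pair spans $(X,X')$ if it has a node outside $X$ and a node in $X'$. In particular, a pair spans $(X,X')$ if it is split by $X$ or by $X'$, or if it has a node in $X'-X$.

We now define a digraph $\Omega$. Its vertices are all $(X,K)$, where $X\in\mathcal{X}$ and $K$ is a set of at most $170k^{4}$ pairs. There is an arc from $(X,K)$ to $(X',K')$ if $X\subsetneq X'$ and there is a set $Y$ of at most $170k^{4}$ pairs, all spanning $(X,X')$, such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:1} $K$ and $K'$ consist of the pairs of $Y$ split by $X$ and by $X'$, respectively,
\item\label{c:2} $Y$ is extendable, and both $X$ and $X'$ are $Y$-closed, and
\item\label{c:3} $Y$ satisfies (\ref{eq:flow}) at every vertex that has a node in $X'-X$.
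\end{enumerate}
We can build and search $\Omega$ in time $n^{O(k^{4})}$. It remains to show that $\Omega$ has a path from $(\emptyset,\emptyset)$ to $(\mathcal{N},\emptyset)$ exactly when there is an extendable $k$-flow, and that such a path gives one.

\begin{claim}\label{cl:sound}
Let $(X_{0},K_{0}),\ldots,(X_{h},K_{h})$ be a path in $\Omega$ from $(\emptyset,\emptyset)$ to $(\mathcal{N},\emptyset)$, and let $Y_{i}$ be a set that defines its $i$th arc. Then $H=Y_{1}\cup\cdots\cup Y_{h}$ is an extendable $k$-flow.
\end{claim}
\begin{proof}
We say the nodes of $X_{i}-X_{i-1}$ have level $i$. Consider a pair whose nodes have lowest level $i_{1}$ and highest level $i_{2}$. It spans $(X_{i-1},X_{i})$ exactly when $i_{1}\leq i\leq i_{2}$, and it is split by $X_{i}$ exactly when $i_{1}\leq i<i_{2}$. By \ref{c:1}, if the pair is in $H$, then it is in each of $Y_{i_{1}},\ldots,Y_{i_{2}}$. Thus, $H$ and $Y_{i}$ have the same pairs at any vertex with a node of level $i$. By \ref{c:3}, $H$ is a $k$-flow.

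By \ref{c:2}, we may choose realizations $D_{i}\supseteq Y_{i}$. We define $D$ by giving each vertex $u$ its out-arcs from $D_{i}$, where $i$ is the level of $u^{+}$. Then $H\subseteq D$ and $D$ has the correct out-degrees. Consider a pair $uv$ for which $u^{+}$ has level $i$ and $v^{-}$ has level $j\neq i$. If $j<i$, then $uv$ is backward for $X_{i-1}$ and for $X_{j}$, so it lies in both $D_{i}$ and $D_{j}$ by \ref{c:2}. If $i<j$, then $uv$ is forward for $X_{i}$ and for $X_{j-1}$, so \ref{c:2} and the previous paragraph give
\[uv\in D_{i}\iff uv\in Y_{i}\iff uv\in Y_{j}\iff uv\in D_{j}.\]
Hence, $v$ has the same in-arcs in $D$ as in $D_{j}$. This shows that $D\in\mathcal{R}(\pi)$.
\end{proof}

For the converse, we choose an extendable $k$-flow $H$ with $|H|$ minimum and a realization $D\supseteq H$, and we let $\Gamma=\Gamma(D,H)$. By minimality $H$ is acyclic, so it is the union of $k$ arc-disjoint paths from $s$ to $t$. We fix these paths, and note that every vertex has out-degree at most $k$ in $H$. Minimality also gives the following.
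\begin{enumerate}[label=(S)]
\item\label{short} Suppose $u$ precedes $w$ on one of the paths and $uw\notin H$. Then the $k$-flow obtained from $H$ by replacing the subpath from $u$ to $w$ with $uw$ is not extendable. In particular, no realization contains $H\cup\{uw\}$.
\end{enumerate}
The trace of a path $v_{0}v_{1}\cdots v_{l}$ is the sequence $v_{0}^{-},v_{0}^{+},v_{1}^{-},v_{1}^{+},\ldots,v_{l}^{-},v_{l}^{+}$. A step of the trace consists of two consecutive nodes, and it crosses $X$ if exactly one of them is in $X$. A node is marked if it lies on one of the $k$ traces.

\begin{claim}\label{cl:cross}
If $X$ is $H$-closed, then each of the $k$ paths has at most $k+1$ forward arcs, and at most $9k$ steps of its trace cross $X$.
\end{claim}
\begin{proof}
Let $uw$ be the first forward arc of the path, and let $u'w'$ be a later one with $u'\neq w$. Suppose $uw'\notin H$. Since $H$ is acyclic, we also have $u'w\notin H$. Both $uw'$ and $u'w$ are forward pairs, so neither is in $D$. Exchanging $uw$ and $u'w'$ for $uw'$ and $u'w$ now contradicts \ref{short}. Thus, $uw'\in H$, which leaves at most $k-1$ choices for $w'$. Counting $uw$ and the arc after it, we have at most $k+1$ forward arcs.

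Next consider the vertices $z$ of the path with $z^{-}\in X$ and $z^{+}\notin X$. If $z$ is the first and $z'$ is another, then $zz'$ is backward and so lies in $D$. By \ref{short}, $zz'\in H$. Hence, there are at most $k+1$ such vertices.

The trace therefore leaves $X$ at most $2k+2$ times, and it crosses $X$ at most $4k+5\leq 9k$ times.
\end{proof}

\begin{claim}\label{cl:few}
Let $X\subseteq X'$ be $H$-closed. If every arc of $\Gamma$ with both ends in $X'-X$ lies on a directed cycle, then $X'-X$ has at most $76k^{3}$ marked nodes.
\end{claim}
\begin{proof}
By Claim~\ref{cl:cross}, each trace has at most $18k+1\leq 19k$ maximal segments inside $X'-X$. Consider one with at least two nodes. Let $u^{+}$ be its first node with a plus sign, and let $w^{-}$ be any later node of the segment with a minus sign. Suppose $uw\notin H$. Then $uw\notin D$ by \ref{short}, so $w^{-}u^{+}$ is an arc of $\Gamma$. It lies on a directed cycle, which gives a realization containing $H\cup\{uw\}$. This contradicts \ref{short}. Hence, $uw\in H$, and there are at most $k$ choices for $w$. The segment thus has at most $2k+2\leq 4k$ nodes, and the total is at most $k\cdot 19k\cdot 4k$.
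\end{proof}

We list the strong components of $\Gamma$ that contain a marked node as $S_{1},\ldots,S_{h}$, so that $S_{j}$ is not reachable from $S_{i}$ when $i<j$. Let $X_{0}=\emptyset$, and let $X_{i}$ be the set of nodes reachable from $S_{1}\cup\cdots\cup S_{i}$. These sets are $H$-closed and strictly increasing.

\begin{claim}\label{cl:chain}
For $1\leq i\leq h$, we have $X_{i}\in\mathcal{X}$, and $X_{i}-X_{i-1}$ has at most $76k^{3}$ marked nodes.
\end{claim}
\begin{proof}
Let $T$ be the union of the strong components in $X_{i}$ that receive no arc from the rest of $X_{i}$. Each of them is one of $S_{1},\ldots,S_{i}$, and $S_{i}$ is among them. The set $X_{i}-T$ is $H$-closed, and every arc of $\Gamma$ inside $T$ lies within a strong component. By Claim~\ref{cl:few}, the set $G$ of marked nodes in $T$ has size at most $76k^{3}$. The marked nodes of $X_{i}-X_{i-1}$ lie in $S_{i}$, so they belong to $G$.

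Let $J$ be the set of arcs of $H$ that are forward for $X_{i}$. Then $X_{i}$ is $J$-closed, and $|J|\leq k(k+1)$ by Claim~\ref{cl:cross}. Every node of $X_{i}$ is reachable from $G$ in $\Gamma$, which is a subdigraph of $\Gamma(D,J)$. Therefore, $X_{i}=\mathrm{cl}(J,G)\in\mathcal{X}$.
\end{proof}

If $X_{h}\neq\mathcal{N}$, then we append $X_{h+1}=\mathcal{N}$ to the chain, which adds no marked node. Let $K_{i}$ be the set of arcs of $H$ split by $X_{i}$, and let $Y_{i}$ be the set of arcs of $H$ that span $(X_{i-1},X_{i})$. The four nodes of an arc of $H$ are consecutive on a trace, and each step of that trace belongs to at most two such quadruples. Thus, $|K_{i}|\leq 18k^{2}$ by Claim~\ref{cl:cross}. An arc of $Y_{i}$ either has a node in $X_{i}-X_{i-1}$ or lies in $K_{i-1}$. Since each vertex meets at most $2k$ arcs of $H$, Claim~\ref{cl:chain} gives
\[|Y_{i}|\leq 2k\cdot 76k^{3}+18k^{2}\leq 170k^{4}.\]

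We check that $Y_{i}$ defines an arc of $\Omega$ from $(X_{i-1},K_{i-1})$ to $(X_{i},K_{i})$. Condition \ref{c:1} holds because $K_{i-1}\cup K_{i}\subseteq Y_{i}\subseteq H$. Forward pairs are split, so $Y_{i}$ contains every arc of $D$ that is forward for $X_{i-1}$ or $X_{i}$. As $Y_{i}\subseteq D$, this gives \ref{c:2}. Finally, $Y_{i}$ contains all arcs of $H$ at any vertex with a node in $X_{i}-X_{i-1}$, which gives \ref{c:3}. Hence, $\Omega$ has a path from $(\emptyset,\emptyset)$ to $(\mathcal{N},\emptyset)$, as required.
\end{proof}

\end{document}
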